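\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wopt}{w_{\mathrm{opt}}}
\newcommand{\ewdbsf}{\textsc{EW-DB-SF}}

\title{Online Weighted Degree-Bounded Steiner Forest\\via a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Dehghani, Ehsani, Hajiaghayi, Liaghat, R\"acke, and Seddighin on online \textit{edge-weighted degree-bounded Steiner forest} (\ewdbsf{}). The proof also improves the bounds. Our deterministic algorithm pays $O(\log n)$ times the optimal weight and exceeds the degree bounds by a factor of $O(\log(n\rho))$, where $\rho$ is the ratio of the largest to the smallest positive edge weight. The earlier factors were $O(\log^2 n)$ and $O(\log^2 n\log(n\rho))$.

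The algorithm keeps one forest for every distance scale, each with its own degree budget. A demand that is not served at one scale moves on to the next. We count the demands that move on, and both guarantees follow from the resulting recurrence.
\end{abstract}

\section{Introduction}
In \textit{degree-bounded} network design one must meet connectivity demands without attaching too many edges to any vertex. Offline, the basic problems are well understood. F\"urer and Raghavachari~\cite{FR94} (J.~of Algorithms'94) find a Steiner tree whose maximum degree is within one of the optimum. For Steiner forests with edge weights, Lau and Singh~\cite{LS13} (STOC'08) achieve twice the optimal weight with a constant additive error in the degrees.

In the \textit{online} setting, each of the two objectives costs a logarithmic factor by itself. For weight alone, Imase and Waxman~\cite{IW91} (SIAM J.~D.~M.'91) prove a lower bound of $\Omega(\log n)$, and Berman and Coulston~\cite{BC97} (STOC'97) match it for Steiner forest. Umboh~\cite{U15} (SODA'15) gives a simpler analysis of their algorithm. For degrees alone, Dehghani \textit{et al.}~\cite{DEHL16} (SODA'16) show that the best ratio is $\Theta(\log n)$.

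Dehghani, Ehsani, Hajiaghayi, Liaghat, R\"acke, and Seddighin~\cite{DEHLRS16} (ICALP'16) were the first to handle both objectives at once, and theirs is the only treatment we know. They use a structural lemma about the optimal forest to pass to a mixed packing/covering integer program with exponentially many variables. They solve this program online with an exponential potential function, and they guess the optimal weight by doubling.\footnote{In the arXiv version of~\cite{DEHLRS16}, the structural lemma (Lemma~2.3) is stated without proof, and Section~4 arrives at $\log^3 n$ where the main theorem has $\log^2 n$. We prove the main theorem as stated, with $\log^2 n$.} We show that none of these steps is needed.

\subsection{Our Results and Techniques}
Let $\wopt$ be the least weight of a subgraph that connects every demand and obeys the degree bounds $b_v$. The \textit{load} of a vertex $v$ in a subgraph $H$ is $\deg_H(v)/b_v$. Our goal is the main theorem of~\cite{DEHLRS16}.

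\begin{theorem}[{\cite[Theorem 1.1]{DEHLRS16}}]\label{thm:old}
Each of the following guarantees is achieved by a deterministic online algorithm for \ewdbsf{}:
\begin{itemize}
\item[(a)] weight $O(\log^2 n)\,\wopt$ and maximum load $O(\log^2 n\,\log(n\rho))$;
\item[(b)] weight $O\big(\log^2 n\,\frac{\log(n\rho)}{\log\log(n\rho)}\big)\,\wopt$ and maximum load $O\big(\log^2 n\,\frac{\log(n\rho)}{\log\log(n\rho)}\big)$.
\end{itemize}
\end{theorem}

We obtain both parts from one algorithm with a stronger guarantee.

\begin{theorem}\label{thm:new}
There is a deterministic polynomial-time online algorithm for \ewdbsf{} whose output has weight at most $(16\log n+68)\,\wopt$ and maximum load at most $20\log(n\rho)+40$. The algorithm is not given $\wopt$.
\end{theorem}

By the lower bounds of~\cite{IW91,DEHL16}, both factors are optimal up to constants when $\rho$ is polynomial in $n$. The proof relies on no outside result and has two steps.

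\paragraph{Filtering the demands at one scale}
A \textit{filter} of scale $R$ joins its components greedily by paths of weight at most $R$, and stops using a vertex once it has put load $10$ on it. It rejects the demands that it fails to connect. Out of $m$ demands it rejects at most $m/4+2\wopt/R$. The first term accounts for the exhausted vertices, and the second for the limit on path weight.

\paragraph{Chaining the filters}
We pass the demands through filters of scales $1,2,4,\dots$. If $m_j$ demands reach scale $2^j$, then
\[
m_{j+1}\le m_j/4+2\wopt/2^j\enspace,
\]
which gives $m_j=O(\wopt/2^j)$. So each filter spends $O(\wopt)$, and no demand climbs beyond scale $O(\wopt)$.

\paragraph{Relation to earlier techniques}
Joining nearby terminals at every scale is the idea of Berman and Coulston~\cite{BC97}. Our count of rejected demands combines two known acyclicity arguments: Umboh's for clusters of small diameter~\cite{U15}, and that of~\cite{DEHL16} for the components left when heavily loaded vertices are removed. Bounding excess degree by the number of demands also appears in~\cite{DEHL16}. Handing rejected requests to a fresh copy of an algorithm is a known device in online routing~\cite{AAFLR01}, and Lemma~\ref{lm:cut} is the standard shifting argument (see, e.g.,~\cite{KPR93}). What we add is a separate degree budget for each distance scale, with rejection deciding how far a demand climbs. This lets one recurrence control both objectives.

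\subsection{Preliminaries}
We know in advance a simple undirected graph $G=(V,E)$ on $n\ge3$ vertices, weights $w(e)\ge0$, and degree bounds $b_v\in\{1,2,\dots\}\cup\{\infty\}$. Demands $(s,t)$ arrive one at a time. After each arrival we must enlarge our subgraph $H$ so that it connects $s$ and $t$. As in~\cite{DEHLRS16}, the instance is assumed to be feasible, so $\wopt$ is defined. Logarithms are to base $2$.

Fix an optimal solution $F$ with vertex set $V$. Removing an edge from a cycle does no harm, so we take $F$ to be a forest. We rescale the weights so that the smallest positive weight is $n$. (If all weights are zero, we leave them and set $\rho=1$.) Every edge then weighs at most $n\rho$, and therefore
\begin{equation}\label{eq:range}
\wopt=0\qquad\text{or}\qquad n\le\wopt\le n^2\rho\enspace.
\end{equation}
We also regard a demand $(s,t)$ as a virtual edge between $s$ and $t$. For a graph $A$ and a set of demands $D$, we write $A\cup D$ for $A$ with these virtual edges added.

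\subsection{Overview of the Paper}
Section~\ref{sec:cut} cuts $F$ into pieces of small diameter. Section~\ref{sec:filter} defines a filter and uses these pieces to count its rejections. Section~\ref{sec:together} chains the filters and proves both theorems.

\section{Cutting the Optimal Forest}\label{sec:cut}
The following lemma is used only in the analysis.

\begin{lemma}\label{lm:cut}
For every $R>0$, one can delete at most $2\wopt/R$ edges of $F$ so that every remaining path has weight at most $R$.
\end{lemma}
\begin{proof}
Root each tree of $F$, and let $h(v)$ be the weight of the path from $v$ to its root. Divide the real line into half-open intervals of length $R/2$, with a uniformly random shift. Delete an edge $e=uv$ if $h(u)$ and $h(v)$ lie in different intervals. Since $|h(u)-h(v)|=w(e)$, this has probability at most $2w(e)/R$. Hence some shift deletes at most $2\wopt/R$ edges. A remaining path ascends toward the root and then descends, while $h$ stays in one interval. Each of the two parts therefore weighs at most $R/2$.
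\end{proof}

\section{Online Filtering at a Single Scale}\label{sec:filter}
A filter of scale $R$ maintains a subgraph $A$ of $G$ and the set $D$ of demands it has rejected. A vertex $v$ is \textit{full} if $\deg_A(v)\ge10b_v$. A \textit{link} is a path in $G$ of weight at most $R$ that contains no full vertex and whose ends lie in two different components of $A$. A link is \textit{minimal} if none of its proper subpaths is a link.

\begin{algorithm}[!h]
\textbf{Input:} A scale $R$ and a stream of demands.

\textbf{Offline Process:} Let $A$ have no vertices, and let $D=\emptyset$.

\textbf{Online Scheme, on receiving a demand $(s,t)$:}
\begin{algorithmic}[1]
\STATE Add $s$ and $t$ to the vertex set of $A$.
\STATE While a link exists, add a minimal link to $A$.
\STATE If $s$ and $t$ are connected in $A\cup D$, \textit{accept}. Otherwise \textit{reject}, and add $(s,t)$ to $D$.
\end{algorithmic}
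\caption{The filter of scale $R$}\label{alg:filter}
\end{algorithm}

Throughout this section the filter receives $m$ demands, each of which is connected in $F$. We first bound what the filter buys.

\begin{lemma}\label{lm:buy}
At the end of the run, $w(A)\le2mR$, every vertex has $\deg_A(v)\le10b_v$, and $\sum_{v\text{ full}}b_v\le m/4$.
\end{lemma}
\begin{proof}
A minimal link has no inner vertex in $A$. Indeed, such a vertex would be in a different component from one of the two ends, and the subpath to that end would be a link. So adding a minimal link merges two components without creating a cycle. It raises by one the degrees of its two ends, which are not full, and its other vertices enter $A$ with degree two. Thus $A$ is always a forest with $\deg_A(v)\le10b_v$.

Only Step~1 creates components, and it creates at most $2m$ in total. Hence at most $2m$ links are added, and $w(A)\le 2mR$.

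Every leaf of $A$ entered in Step~1, so there are at most $2m$ leaves. In a tree with at least one edge, the numbers $\deg(v)-2$ sum to $-2$, and the only negative terms are the $-1$'s of the leaves. Since $b_v\ge1$, we get
\[
\sum_{v\text{ full}}8b_v\;\le\;\sum_{v\text{ full}}\big(\deg_A(v)-2\big)\;\le\;\#\{\text{leaves of }A\}\;\le\;2m\enspace.\qedhere
\]
\end{proof}

Next we bound what the filter passes on.

\begin{lemma}\label{lm:reject}
The filter rejects at most $m/4+2\wopt/R$ demands.
\end{lemma}
\begin{proof}
Delete from $F$ the edges given by Lemma~\ref{lm:cut}, and all edges incident with vertices that are full at the end of the run. Let $F'$ be the resulting forest on $V$, and let $q$ be the number of deleted edges. Since $\deg_F(v)\le b_v$, Lemma~\ref{lm:buy} gives $q\le m/4+2\wopt/R$. We show that there are at most $q$ rejections.

A full vertex stays full. So a path in $F'$ between two distinct vertices contains no vertex that is ever full, and it has weight at most $R$. As no link exists when Step~2 finishes, the following holds at every execution of Step~3:
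\begin{equation}\label{eq:key}
\text{any two vertices of $A$ that are connected in $F'$ are connected in $A$.}
\end{equation}

Suppose that at Step~3 there is an $s$--$t$ path in $F'\cup D$. It consists of demands of $D$ and maximal subpaths in $F'$. The ends of these subpaths are endpoints of demands already received, so they are vertices of $A$. By~\eqref{eq:key} we can replace each subpath by a path in $A$, and hence $(s,t)$ is accepted.

Consequently, every rejection lowers the number of components of $F'\cup D$ by one. If $F$ has $c$ components, this number starts at $c+q$. It never drops below $c$, because every demand has both endpoints in one component of $F$. So there are at most $q$ rejections.
\end{proof}

\section{Putting the Filters Together}\label{sec:together}
For $j=0,1,2,\dots$, let filter $j$ be a separate copy of Algorithm~\ref{alg:filter} with scale $2^j$, created when it is first needed. Call its forest $A_j$. Our solution is $H=\bigcup_jA_j$.

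When a demand arrives, we discard it if the virtual edges of the earlier demands already connect its endpoints. Otherwise we give it to filters $0,1,2,\dots$ in turn, until one of them accepts it.

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Filter $0$ receives the demands that are not discarded, and filter $j+1$ receives those rejected by filter $j$. Let $m_j$ be the number of demands that filter $j$ receives, and call the filter \textit{used} if $m_j\ge1$. The demands that are not discarded form a forest on $V$, so $m_j\le m_0<n$. By Lemma~\ref{lm:reject},
\begin{equation}\label{eq:rec}
m_{j+1}\le \frac{m_j}{4}+\frac{2\wopt}{2^j}\enspace.
\end{equation}

Assume first that $\wopt>0$. Then
\begin{equation}\label{eq:count}
m_j\le \frac{8\wopt}{2^j}\qquad\text{for all }j\ge0\enspace.
\end{equation}
For $j=0$ this holds because $m_0<n\le\wopt$ by~\eqref{eq:range}. If it holds for $j$, then~\eqref{eq:rec} gives $m_{j+1}\le 4\wopt/2^j=8\wopt/2^{j+1}$.

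\textit{Load.} By~\eqref{eq:count} and~\eqref{eq:range}, a used filter has $2^j\le8\wopt\le8n^2\rho$. So at most $2\log(n\rho)+4$ filters are used. By Lemma~\ref{lm:buy}, each adds at most $10$ to the load of a vertex.

\textit{Weight.} By Lemma~\ref{lm:buy} and~\eqref{eq:count},
\[
w(A_j)\le 2m_j2^j\le\min\{2n\cdot2^j,\;16\wopt\}\enspace.
\]
By the first bound, the filters with $2^j\le\wopt/n$ spend at most $4\wopt$ together. The other used filters have $\wopt/n<2^j\le8\wopt$. There are at most $\log n+4$ of these, and each spends at most $16\wopt$. Hence $w(H)\le(16\log n+68)\,\wopt$.

If instead $\wopt=0$, then~\eqref{eq:rec} gives $m_j<n/4^j$, so every used filter has $2^j<n$. At most $\log n+1$ filters are used, and they buy only edges of weight zero, since positive weights are at least $n$. Both bounds hold again.

\textit{Feasibility and running time.} Only finitely many filters are used, so every demand is discarded or accepted. In either case its endpoints are then connected by edges of $H$ and virtual edges of earlier demands. By induction on the order of arrival, they are connected in $H$. Finally, each of the $O(\log(n\rho))$ used filters receives fewer than $n$ demands and adds fewer than $2n$ links. To find a minimal link, or to see that none exists, we compute shortest paths among the vertices that are not full and pass to a subpath if necessary. Thus the running time is polynomial.
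\end{proof}

It remains to compare these bounds with those of~\cite{DEHLRS16}.

\begin{proof}[Proof of Theorem~\ref{thm:old}]
We use the algorithm of Theorem~\ref{thm:new} for both parts. Let $L=\log(n\rho)>1$. Part~(a) is immediate, and so is the weight bound in~(b), because $L/\log L\ge1$. For the load in~(b) there are two cases. If $L\le n^2$, then $\log L\le2\log n$, so the load is $O(L)=O(\log n\cdot L/\log L)$. If $L>n^2$, we use that every degree in $G$ is less than $n$, so the load is less than $n<\sqrt L\le2L/\log L$.
\end{proof}

\end{document}
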